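\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\Car}{{\rm Car}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A sharp T(1) theorem on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a $T(1)$ theorem, in any number of parameters, whose conditions are necessary and sufficient for the unconditional boundedness of a single singular integral. For the partial adjoints, product $\BMO$ is replaced by a strictly larger space, defined by a factorization into two Carleson sequences. No sufficient condition on the size of the wavelet coefficients can be weaker.
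\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical introduction}

The $T(1)$ theorem of David and Journ\'e \cite{DJ} is an equivalence. An operator with a Calder\'on-Zygmund kernel is bounded on $L^2$ exactly when it is weakly bounded and $T(1),T^*(1)\in\BMO$. On product spaces, convolution operators were treated by R.~Fefferman and Stein \cite{FS}, and the appropriate space $\BMO_{\rm prod}$ was identified by Chang and R.~Fefferman \cite{CF}. Journ\'e \cite{J} then proved the following result, in which $T_1$ is the adjoint of $T$ in the first variable only.

\begin{theorem}[Journ\'e]\label{journe}
A weakly bounded singular integral operator on $\R\times\R$ with $T(1),T^*(1),T_1(1),T_1^*(1)\in\BMO_{\rm prod}$ is bounded on $L^2(\R^2)$.
\end{theorem}

Pott and Villarroya \cite{PV} recast this theorem with scalar hypotheses and described the operator by a decomposition into nine terms. Martikainen \cite{Ma} obtained a dyadic representation, and Grau de la Herr\'an \cite{G} showed that the scalar and the vector-valued hypotheses are equivalent. Ou \cite{O} extended the representation to any number of parameters, and Di Plinio, Wick and Williams \cite{DWW} gave a wavelet version. In all of these results, as in the recent compactness theorem \cite{SW}, the images of $1$ under the partial adjoints are required to lie in product $\BMO$.

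\subsection{On the partial adjoints}

Unlike its one-parameter model, Theorem \ref{journe} does not characterize a property of $T$ alone. Its hypotheses hold exactly when both $T$ and $T_1$ are bounded, and $T_1$ may be unbounded when $T$ is bounded \cite{J}. Pott and Villarroya trace this defect to the mixed paraproducts, which carry the symbols $T_1(1)$ and $T_1^*(1)$, and they leave the understanding of these operators open. They had also been studied by Blasco and Pott \cite{BP}. See \cite{Sh} for recent work.

The closest result to ours is due to Martikainen and Orponen \cite{MO}. They showed that every matrix acting on $\ell^2$ can be encoded in a mixed paraproduct with the same norm. Boundedness therefore depends on the signs of the coefficients of $T_1(1)$, and no condition of $\BMO$ type can describe it. As a middle ground, they proposed a $T(1)$ theorem based on a condition that characterizes the \emph{unconditional} boundedness of the mixed paraproduct. They proved that not even rectangular $\BMO$ is necessary for that property, and left its characterization open.

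We find this condition and prove the corresponding $T(1)$ theorem. Say that a sequence $(\lambda_{I\times J})$, indexed by the dyadic rectangles, belongs to $\BMO_{\rm mix}$ if there are nonnegative $u,v$ and a constant $\gamma$ such that
\begin{equation}\label{mix}
|\lambda_{I\times J}|^2\le u_{I\times J}\,v_{I\times J},\qquad
\sum_{I\subset I_0}u_{I\times J}\le \gamma|I_0|,\qquad
\sum_{J\subset J_0}v_{I\times J}\le \gamma|J_0|
\end{equation}
for all dyadic intervals $I,J,I_0,J_0$. Only one-parameter Carleson conditions appear here, and no open sets.

We call $T$ unconditionally bounded if its non-standard wavelet expansion, in the spirit of Beylkin, Coifman and Rokhlin \cite{BCR}, converges absolutely on $L^2\times L^2$. In one parameter this is the same as boundedness. In two parameters we prove that it is equivalent to weak boundedness together with
$$
T(1),\,T^*(1)\in\BMO_{\rm prod},\qquad T_1(1),\,T_1^*(1)\in\BMO_{\rm mix}.
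$$
The analogous statement holds in $n$ parameters. The theorem strictly improves Theorem \ref{journe}, since it applies to operators whose partial adjoints are unbounded. It is also the last improvement of its kind: if one of its cancellation conditions fails, there is an unbounded singular integral whose symbols have coefficients no larger than those of $T$.

We do not characterize boundedness itself. By the example of \cite{MO}, that problem includes the description of all bounded matrices with entries of arbitrary sign. The unconditional problem includes the nonnegative matrices, which are described by Schur's test and its converse \cite{Ga}. Condition \eqref{mix} is the counterpart of that description, and the converse of Schur's test is the main tool in the proof of its necessity. The new point is that Schur's test functions can be converted into Carleson sequences. The resulting space is a Calder\'on product of two Carleson spaces, in the sense studied by Lozanovskii \cite{Lo}. The reduction of an operator to paraproducts follows the scheme of \cite{J,PV,Ma}.

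Section \ref{defs} contains the definitions and the statements. In Section \ref{apps} we recover Theorem \ref{journe}, give examples and prove optimality. Section \ref{symbols} defines the symbols, and Section \ref{bumps} collects the one-parameter estimates. The main theorem is proved in Section \ref{proof} and extended to $L^p$ in Section \ref{Lp}. Section \ref{para} is devoted to paraproducts. In the appendix we show that \eqref{mix} cannot be replaced by testing on tensor products.

\section{Definitions and statement of the main theorem}\label{defs}

We fix $0<\delta<1$ and a real orthonormal wavelet $\psi$ with scaling function $\varphi$, both compactly supported and of class $C^2$, with $\int\varphi=1$ (see \cite{Me}). Let $\D$ be the family of dyadic intervals. For $I=2^{-k}[j,j+1)$ put
$$
\psi_I(x)=2^{k/2}\psi(2^kx-j),\qquad \varphi_I(x)=2^k\varphi(2^kx-j).
$$
Both are supported in a fixed concentric dilate $I^*$ of $I$, and
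\begin{equation}\label{orth}
\ip{\psi_I,\varphi_J}=0\qquad\text{if }|I|\le|J|.
\end{equation}

For $A\subset[n]=\{1,\dots,n\}$, let $\D^A$ be the family of dyadic rectangles of $\R^A$. For $P\in\D^A$ we define $\psi_P$ and $\varphi_P$ as tensor products. The space $\R^\emptyset$ is a point of measure one. The projection of $Q\in\D^n$ onto $\R^A$ is $Q_A$. The pairing $\ip{\cdot,\cdot}$ is bilinear, $\ip{h}_P$ is the average of $h$ on $P$, and $Mh$ is the strong maximal function of $h$ in the variables on which $h$ is defined. Implicit constants depend only on $n$, $\delta$, the wavelet and, when it appears, the exponent $p$.

A \emph{bump} on an interval $I$ is a function $a\in C^1(\R)$ supported in $I$ with $|a|\le|I|^{-1/2}$ and $|a'|\le|I|^{-3/2}$.

\begin{definition}
Let $X$ be a Banach space. An $X$-valued standard kernel is a function $K(x,t)$, $x\ne t$, such that $\|K(x,t)\|\le\gamma|x-t|^{-1}$ and
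$$
\|K(x,t)-K(x',t')\|\le\gamma\,(|x-x'|+|t-t'|)^\delta|x-t|^{-1-\delta}
$$
whenever $2(|x-x'|+|t-t'|)\le|x-t|$. The least such $\gamma$ is denoted by $|K|$.

The space $W(X)$ consists of the bilinear maps $L:C_c^1(\R)\times C_c^1(\R)\to X$ with two properties. First, there is a standard kernel $K$ such that
\begin{equation}\label{rep}
L(a,b)=\iint K(x,t)a(t)b(x)\,dt\,dx
\end{equation}
when $a$ and $b$ have disjoint supports. Second, $\sup\|L(a,b)\|<\infty$, the supremum being over pairs of bumps on a common interval. The norm of $L$ is $|K|$ plus this supremum.
\end{definition}

An \emph{$n$-parameter form} is a bilinear form $\Lambda$ on the algebraic tensor product $C_c^1(\R)^{\otimes n}$. We write $\Lambda(f,g)=\ip{Tf,g}$. We denote by $\Lambda^i(a,b)$ the $(n-1)$-parameter form obtained by fixing the $i$-th factors of $f$ and $g$ to be $a$ and $b$.

\begin{definition}\label{uncond}
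For $I,J\in\D$ let $I\wedge J$ be the shorter of the two intervals, or $I$ if the lengths agree. For rectangles, define $R\wedge S$ side by side. If $f$ and $g$ are finite sums of wavelets, put
$$
\Lambda_Q(f,g)=\sum_{R\wedge S=Q}\ip{f,\psi_R}\ip{g,\psi_S}\Lambda(\psi_R,\psi_S),\qquad Q\in\D^n.
$$
We call $\Lambda=\sum_Q\Lambda_Q$ the non-standard expansion. The form is unconditionally bounded if it is bounded on $L^2(\R^n)$ and
\begin{equation}\label{ub}
\sum_Q|\Lambda_Q(f,g)|\le\gamma\|f\|_2\|g\|_2
\end{equation}
for all such $f,g$. The least such $\gamma$ is $\|\Lambda\|_u$. It dominates the operator norm.
\end{definition}

\begin{definition}\label{CZ}
Put $U_0=\mathbb C$ and proceed by induction. An $n$-parameter form $\Lambda$ is a Calder\'on-Zygmund form if each $\Lambda^i$ satisfies \eqref{rep} with a $U_{n-1}$-valued standard kernel $K^i$. It is weakly bounded if
$$
\|\Lambda\|_w=\sum_i\|\Lambda^i\|_{W(U_{n-1})}<\infty.
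$$
The space $U_n$ consists of the unconditionally bounded Calder\'on-Zygmund forms, with the norm $\|\Lambda\|_u+\sum_i|K^i|$.
\end{definition}

The space $U_n$ is complete. Indeed, a Cauchy sequence converges in operator norm, its kernels converge locally uniformly, and the defining inequalities pass to the limit.

For a partition $[n]=A\sqcup B$, the \emph{$A$-symbol} of a weakly bounded Calder\'on-Zygmund form is the sequence
\begin{equation}\label{symbol}
\lambda^A_Q=\Lambda\big(1\otimes\psi_{Q_B},\ \psi_{Q_A}\otimes1\big),\qquad Q\in\D^n,
\end{equation}
where the first tensor factors refer to the variables in $A$. It is defined rigorously in Section \ref{symbols}. These numbers are the wavelet coefficients of $T_B(1)$, where $T_B$ is the adjoint of $T$ in the variables of $B$.

\begin{definition}
For a nonnegative sequence $c=(c_P)_{P\in\D^A}$ put
$$
\|c\|_{\Car}=\sup_{\Omega\subset\R^A,\ 0<|\Omega|<\infty}\ \frac1{|\Omega|}\sum_{P\subset\Omega}c_P.
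$$
Let $A$ and $B$ be disjoint. A sequence $\lambda$ on $\D^A\times\D^B$ belongs to $\BMO_{A,B}$ if there are nonnegative $u,v$ and a constant $\gamma$ with
$$
|\lambda_{P\times P'}|^2\le u_{P\times P'}v_{P\times P'},\quad
\sup_{P'}\|(u_{P\times P'})_P\|_{\Car}\le\gamma,\quad
\sup_{P}\|(v_{P\times P'})_{P'}\|_{\Car}\le\gamma.
$$
The infimum of such $\gamma$ is $\|\lambda\|_{A,B}$.
\end{definition}

Clearly $\BMO_{A,B}=\BMO_{B,A}$. If $B=\emptyset$, the condition on $v$ says that $v\le\gamma$, so that $\|\lambda\|_{A,\emptyset}^2=\||\lambda|^2\|_{\Car}$. This is the wavelet description of $\BMO_{\rm prod}$. For $n=2$, the space $\BMO_{\{1\},\{2\}}$ is the space $\BMO_{\rm mix}$ of \eqref{mix}.

\begin{theorem}[bi-parameter $T(1)$ theorem]\label{main2}
For a Calder\'on-Zygmund form on $\R\times\R$, the following are equivalent:
\begin{enumerate}
\item $\Lambda$ is unconditionally bounded;
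\item $\Lambda$ is weakly bounded, $T(1),T^*(1)\in\BMO_{\rm prod}$, and the wavelet coefficients of $T_1(1)$ and $T_1^*(1)$ belong to $\BMO_{\rm mix}$.
\end{enumerate}
\end{theorem}

This is the case $n=2$ of the next result.

\begin{theorem}[$n$-parameter $T(1)$ theorem]\label{main}
An $n$-parameter Calder\'on-Zygmund form $\Lambda$ is unconditionally bounded if and only if it is weakly bounded and $\lambda^A\in\BMO_{A,B}$ for every partition $[n]=A\sqcup B$. Moreover,
$$
\|\Lambda\|_{U_n}\approx\|\Lambda\|_w+\max_A\|\lambda^A\|_{A,B}.
$$
\end{theorem}

A bounded one-parameter Calder\'on-Zygmund operator maps $L^\infty$ into $\BMO$. Hence the case $n=1$ shows that $U_1$ is the usual space of Calder\'on-Zygmund operators, with an equivalent norm. For $n=2$, therefore, Definition \ref{CZ} gives Journ\'e's class of operators and his weak boundedness property, stated with $C^1$ test functions. The theorem does not depend on the choice of the wavelet (Proposition \ref{indep}).

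The proof rests on a characterization of paraproducts. Given $[n]=A\sqcup B$ and a sequence $\lambda$, put
$$
\Pi^A_{\lambda,Q}(f,g)=\lambda_Q\ip{f,\varphi_{Q_A}\otimes\psi_{Q_B}}\ip{g,\psi_{Q_A}\otimes\varphi_{Q_B}},\qquad
\Pi^A_\lambda=\sum_Q\Pi^A_{\lambda,Q}.
$$
Below, $F=(F_{P'})_{P'\in\D^B}$ is a sequence of nonnegative functions on $\R^A$, with $\|F\|^2=\sum_{P'}\|F_{P'}\|_2^2<\infty$. Likewise, $G=(G_P)_{P\in\D^A}$ is a square summable sequence of nonnegative functions on $\R^B$.

\begin{theorem}\label{factor}
The following are equivalent, and the best constants $\gamma$ are comparable to $\|\lambda\|_{A,B}$:
\begin{enumerate}
\item[(a)] $\lambda\in\BMO_{A,B}$;
\item[(b)] $\sum_Q|\Pi^A_{\lambda,Q}(f,g)|\le\gamma\|f\|_2\|g\|_2$ for all $f,g\in L^2(\R^n)$;
\item[(c)] $\sum_{P,P'}|\lambda_{P\times P'}|\,(\inf_PF_{P'})(\inf_{P'}G_P)\le\gamma\|F\|\|G\|$ for all $F,G$;
\item[(d)] $\sum_{P,P'}|\lambda_{P\times P'}|\,\ip{F_{P'}}_P\ip{G_P}_{P'}\le\gamma\|F\|\|G\|$ for all $F,G$.
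\end{enumerate}
\end{theorem}

For $A=\{1\}$ and $B=\{2\}$, condition (d) is the unconditional boundedness of the Haar mixed paraproduct, and it defines the space $X'$ of \cite{MO}. Thus $X'=\BMO_{\rm mix}$.

\section{Applications}\label{apps}

We first check that Theorem \ref{main2} contains Theorem \ref{journe}. For $F$ and $G$ as above, define functions on $\R^n$ by
\begin{equation}\label{sq}
\sigma_F^2=\sum_{P'}F_{P'}^2\otimes\frac{1_{P'}}{|P'|},\qquad
\sigma_G^2=\sum_{P}\frac{1_P}{|P|}\otimes G_P^2 .
\end{equation}
Then $\|\sigma_F\|_2=\|F\|$ and $\|\sigma_G\|_2=\|G\|$.

\begin{corollary}
For every partition $[n]=A\sqcup B$ we have $\|\lambda\|_{A,B}\lesssim\|\lambda\|_{[n],\emptyset}$. Hence a weakly bounded Calder\'on-Zygmund form whose symbols all lie in product $\BMO$ is unconditionally bounded.
\end{corollary}

\begin{proof}
We use the sequence form of the $H^1$--$\BMO$ inequality \cite{CF},
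$$
\sum_Q|\lambda_Qa_Q|\lesssim\|\lambda\|_{[n],\emptyset}\Big\|\Big(\sum_Q|a_Q|^2\frac{1_Q}{|Q|}\Big)^{1/2}\Big\|_1 .
$$
The short proof in \cite[Section 4]{MO} is valid for every $n$. As in that paper, we apply it to a product. If $a_{P\times P'}=(\inf_PF_{P'})(\inf_{P'}G_P)$, the square function on the right is at most $\sigma_F\sigma_G$. This gives condition (c) of Theorem \ref{factor}.
\end{proof}

The inclusion is strict. Let $\mathcal R$ be a family of dyadic rectangles in the plane in which any two distinct members with a common factor $I$ or $J$ are disjoint. Taking $u_{I\times J}=|I|$ and $v_{I\times J}=|J|$ on $\mathcal R$, and zero elsewhere, we see that every sequence supported in $\mathcal R$ with $|\lambda_Q|\le|Q|^{1/2}$ satisfies \eqref{mix}. This size bound holds, up to a constant, for the symbols of any weakly bounded form. So no cancellation condition at all is needed on a mixed symbol supported in $\mathcal R$.

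Examples of such families are the rectangles with $|J|=|I|^m$ for a fixed positive integer $m$, and every family of pairwise incomparable rectangles. The case $m=1$ appears in \cite{MO}. There, $\lambda_Q=|Q|^{1/2}1_{\mathcal R}(Q)$ is not even in rectangular $\BMO$. By Lemma \ref{realize}, every element of $\BMO_{\rm mix}$ is the symbol of a form to which Theorem \ref{main2} applies.

We now show that the conditions of Theorem \ref{main} cannot be weakened, even if one asks only for boundedness.

\begin{corollary}[optimality]\label{optimal}
For a weakly bounded Calder\'on-Zygmund form with symbols $\lambda^A$, the following are equivalent:
\begin{enumerate}
\item $\lambda^A\in\BMO_{A,B}$ for every partition $[n]=A\sqcup B$;
\item every weakly bounded Calder\'on-Zygmund form whose symbols satisfy $|\mu^A_Q|\le|\lambda^A_Q|$ for all $A,Q$ is bounded on $L^2(\R^n)$.
\end{enumerate}
\end{corollary}

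\begin{proof}
That (1) implies (2) follows from Theorem \ref{main}. Assume (2) and fix $A$. By Lemma \ref{realize}, the paraproduct with symbol $(\epsilon_Q\lambda^A_Q)$ is one of the forms in (2), for every $\epsilon\in\{-1,1\}^{\D^n}$. So this compact space is the union over $m$ of the closed sets
$$
\Big\{\epsilon:\ \Big|\sum_Q\epsilon_Q\Pi^A_{\lambda^A,Q}(f,g)\Big|\le m\|f\|_2\|g\|_2\ \text{ for all finite wavelet sums }f,g\Big\}.
$$
By Baire's theorem one of them has an interior point. Each single term $\Pi^A_{\lambda^A,Q}$ is bounded, so the estimate holds for all $\epsilon$ with one constant. Optimizing the signs gives Theorem \ref{factor}(b) for finite wavelet sums, and then for all $f,g$ by Fatou's lemma.
\end{proof}

\section{Definition of the symbols}\label{symbols}

\begin{lemma}\label{restrict}
If $\Lambda\in U_n$ and $a,b\in C_c^1(\R)$, then
$$
\|\Lambda^i(a,b)\|_{U_{n-1}}\le\|\Lambda\|_{U_n}\|a\|_2\|b\|_2 .
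$$
In particular $\Lambda$ is weakly bounded and $\|\Lambda\|_w\lesssim\|\Lambda\|_{U_n}$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear, so let $n>1$. If $a$ and $b$ are finite wavelet sums, then
$$
(\Lambda^i(a,b))_{Q'}(f,g)=\sum_{I\in\D}\Lambda_{I\times Q'}(a\otimes f,b\otimes g).
$$
Hence $\|\Lambda^i(a,b)\|_u\le\|\Lambda\|_u\|a\|_2\|b\|_2$. This extends to all $a,b$ because $\Lambda$ is continuous on $L^2$. The kernel of $\Lambda^i(a,b)$ in a variable $j\ne i$ is $K^j(x,t)^i(a,b)$, which is estimated by the case $n-1$.
\end{proof}

The constant function will be inserted in several variables and in different orders. The following device makes the order irrelevant. Let $[a,b]$ be the functional $L\mapsto L(a,b)$ on $W(\mathbb C)$, and let $W_*$ be the closed span of these functionals in the dual of $W(\mathbb C)$. By the Hahn-Banach theorem, a finite combination $\pi$ of them acts on every $L\in W(X)$ with
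\begin{equation}\label{HB}
\|\pi L\|_X\le\|\pi\|\,\|L\|_{W(X)} .
\end{equation}
By continuity, so does every $\pi\in W_*$.

Let $\Lambda$ be a weakly bounded Calder\'on-Zygmund form. For finite combinations $\pi_i$, let $\Lambda[\pi_1,\dots,\pi_n]$ be the number obtained by applying $\pi_i$ in the $i$-th variable. Using \eqref{HB} and Lemma \ref{restrict} alternately, we get
$$
|\Lambda[\pi_1,\dots,\pi_n]|\lesssim\|\Lambda\|_w\prod_i\|\pi_i\| .
$$
Thus $\Lambda$ extends to a bounded $n$-linear form on $W_*$. By continuity, for every $i$,
\begin{equation}\label{fubini}
\Lambda[\pi_1,\dots,\pi_n]=(\pi_i\Lambda^i)[(\pi_j)_{j\ne i}].
\end{equation}

\begin{lemma}\label{one}
Let $\chi\in C_c^1(\R)$ equal $1$ near the origin, and let $b$ be a bump on $I$ with mean zero. Then $[\chi(\cdot/r),b]$ converges in $W_*$, as $r\to\infty$, to a functional $[1,b]$ of norm $\lesssim|I|^{1/2}$. The same holds for $[b,1]$.
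\end{lemma}

\begin{proof}
Let $c$ be the centre of $I$. Let $\eta$ equal $1$ on $3I$, be supported in $4I$, and satisfy $0\le\eta\le1$ and $|\eta'|\lesssim|I|^{-1}$. For $h\in C_c^1(\R)$ and $L\in W(\mathbb C)$,
\begin{equation}\label{split}
L(h,b)=L(\eta h,b)+\iint(1-\eta(t))h(t)\big(K(x,t)-K(c,t)\big)b(x)\,dt\,dx .
\end{equation}
On the domain of integration, $|K(x,t)-K(c,t)|\lesssim\|L\|\,|I|^\delta|t-c|^{-1-\delta}$. So for $h=\chi(\cdot/r)$ the right side converges, uniformly for $\|L\|\le1$, to its value at $h=1$. There both terms are $\lesssim|I|^{1/2}$.
\end{proof}

Formula \eqref{split} now holds for every $h$ that is the sum of a constant and a function in $C_c^1(\R)$. We put
$$
\tau_I^+=[1,\psi_I],\qquad\tau_I^-=[\psi_I,1].
$$
The precise meaning of \eqref{symbol} is $\lambda_Q^A=\Lambda[\pi_1,\dots,\pi_n]$, with $\pi_i=\tau^+_{Q_i}$ for $i\in A$ and $\pi_i=\tau^-_{Q_i}$ for $i\in B$.

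\section{$\Lambda$ applied to wavelets}\label{bumps}

The two estimates of this section are standard one-parameter facts. We state them in $W_*$ so that they apply in each variable separately. For $I,J\in\D$ define $\rho_{I,J}\in W_*$ by
\begin{equation}\label{three}
[\psi_I,\psi_J]=\ip{\psi_I,\varphi_J}\,\tau_J^++\ip{\psi_J,\varphi_I}\,\tau_I^-+\rho_{I,J},
\end{equation}
and put
$$
\omega(I,J)=\Big(\frac{\min(|I|,|J|)}{\max(|I|,|J|)}\Big)^{1/2+\delta}\Big(\frac{\diam(I\cup J)}{\max(|I|,|J|)}\Big)^{-1-\delta}.
$$

\begin{proposition}[bump lemma]\label{bump}
We have $\|\rho_{I,J}\|\lesssim\omega(I,J)$, and the matrix $\omega$ is bounded on $\ell^2(\D)$.
\end{proposition}

\begin{proof}
By symmetry assume $|J|\le|I|$. By \eqref{orth} we have $\rho_{I,J}=[h,\psi_J]$, where $h=\psi_I-\ip{\psi_I,\varphi_J}$. Let $\|L\|\le1$.

Suppose that $d={\rm dist}(I^*,J^*)\ge|I^*|$. Then $h=\psi_I$, and \eqref{rep} together with the mean zero of $\psi_J$ gives
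$$
|L(h,\psi_J)|\lesssim|I|^{1/2}|J|^{1/2+\delta}d^{-1-\delta}\approx\omega(I,J).
$$
Suppose that $d<|I^*|$, and let $c$ be the centre of $J$. Since $\int\varphi_J=1$,
$$
|h(t)|\lesssim|I|^{-1/2}\min\Big(1,\frac{|J|+|t-c|}{|I|}\Big),\qquad|h'|\lesssim|I|^{-3/2}.
$$
Apply \eqref{split} on $J^*$. The function $\eta h$ is $O((|J|/|I|)^{3/2})$ times a bump on $4J^*$, which controls the first term. As $\delta<1$, the second term is at most a constant times
$$
|J|^{1/2+\delta}|I|^{-1/2}\int_{|J|}^\infty\min\Big(1,\frac s{|I|}\Big)\frac{ds}{s^{1+\delta}}\lesssim\Big(\frac{|J|}{|I|}\Big)^{1/2+\delta}.
$$

Finally, the intervals $J$ with $|J|=2^e|I|$ contribute $O(2^{-\delta|e|}|I|^{1/2})$ to $\sum_J\omega(I,J)|J|^{1/2}$. Since $\omega$ is symmetric, Schur's test applies.
\end{proof}

For rectangles we write $\omega(R,S)=\prod_i\omega(R_i,S_i)$. This matrix is also bounded on $\ell^2$.

Let $E_k$ be the orthogonal projection onto the span of the $\varphi_I$ with $|I|=2^{-k}$. If $a\in C_c^1(\R)$, then $a_N=E_Na-E_{-N}a$ is a finite wavelet sum, and $a_N\to a$ in $L^2$.

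\begin{lemma}\label{approx}
If $a,b\in C_c^1(\R)$, then $[a_N,b_N]\to[a,b]$ in $W_*$. If $b$ has mean zero, then also $[1,b_N]\to[1,b]$ and $[b_N,1]\to[b,1]$.
\end{lemma}

\begin{proof}
Here the constants may depend on $a$ and $b$. The operator $E_N$ reproduces affine functions \cite{Me}, so
$$
(E_Na)'(x)-a'(x)=\int\partial_xE_N(x,t)\big(a(t)-a(x)-a'(x)(t-x)\big)\,dt .
$$
The kernel $\partial_xE_N$ is $O(4^N)$ and is supported where $|x-t|\lesssim2^{-N}$. Hence $E_Na\to a$ in $C^1$, with supports in a fixed interval. It follows that $[E_Na,E_Nb]\to[a,b]$.

The function $E_{-N}a$ is $O(2^{-N/2})$ times a bump on an interval of length $\approx2^N$ centred at the origin. So $\|[E_{-N}a,E_{-N}b]\|\lesssim2^{-N}$. To estimate $[E_{-N}a,E_Nb]$, split $E_{-N}a$ with a fixed cutoff equal to one on a neighbourhood of the supports of all the $E_Nb$. The near part has $C^1$ norm $O(2^{-N})$. The far part contributes $O(N2^{-N})$ by the size of the kernel. The remaining term is symmetric.

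If $b$ has mean zero, then so do $b-E_Nb$ and $E_{-N}b$. The latter is then $O(2^{-3N/2})$ times a bump on an interval of length $\approx 2^N$. Lemma \ref{one} completes the proof.
\end{proof}

\section{Proof of the main result}\label{proof}

We prove Theorem \ref{main} by induction on $n$. We use Theorem \ref{factor}, whose proof in Section \ref{para} is independent of the rest of the paper. For $n=0$ a form is a number, equal to its only symbol, and there is nothing to prove.

Let $n\ge1$. By Lemma \ref{restrict} we may assume in both implications that $\Lambda$ is weakly bounded. Until the end of Step 3, $f$ and $g$ are finite wavelet sums.

\medskip
\emph{Step 1: the expansion.} Insert \eqref{three} in each variable of $\Lambda(\psi_R,\psi_S)$. We obtain $3^n$ terms, indexed by the partitions $[n]=A\sqcup B\sqcup C$, where $A$, $B$ and $C$ are the sets of variables in which the first, second and third summand is taken.

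If $i\in A$, then by \eqref{orth} the term vanishes unless $|S_i|<|R_i|$. So the constraint $R_i\wedge S_i=Q_i$ reduces to $S_i=Q_i$. The free sum over $R_i$ then pairs $f$ with $\varphi_{Q_i}$. The case $i\in B$ is symmetric. Therefore $\Lambda_Q=\sum_{A,B,C}\Lambda_Q^{A,B,C}$, with
\begin{equation}\label{terms}
\Lambda_Q^{A,B,C}(f,g)=\sum_{\substack{R,S\in\D^C\\R\wedge S=Q_C}}\Pi^A_{\lambda(R,S),\,Q_{A\cup B}}(f_R,g_S).
\end{equation}
Here $f_R=\ip{f,\psi_R}$ and $g_S=\ip{g,\psi_S}$ are functions on $\R^{A\cup B}$. By \eqref{fubini}, $\lambda(R,S)$ is the $A$-symbol of the form $\Lambda_{R,S}$ obtained by applying $\rho_{R_i,S_i}$ to $\Lambda$ in each variable $i\in C$. When $C=\emptyset$, the term \eqref{terms} is $\Pi^A_{\lambda^A,Q}$, which we abbreviate to $\Pi_Q^A$.

\medskip
\emph{Step 2: the terms with $C\ne\emptyset$.} By \eqref{HB}, Proposition \ref{bump} and Lemma \ref{restrict}, the form $\Lambda_{R,S}$ belongs to $U_{n-|C|}$ with norm $\lesssim\omega(R,S)\|\Lambda\|_w$. The induction hypothesis gives
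\begin{equation}\label{decay}
\|\lambda(R,S)\|_{A,B}\lesssim\omega(R,S)\|\Lambda\|_w .
\end{equation}
By Theorem \ref{factor} and the boundedness of $\omega$ on $\ell^2$,
$$
\sum_Q|\Lambda_Q^{A,B,C}(f,g)|\lesssim\|\Lambda\|_w\sum_{R,S}\omega(R,S)\|f_R\|_2\|g_S\|_2\lesssim\|\Lambda\|_w\|f\|_2\|g\|_2 .
$$
We have proved that
\begin{equation}\label{reduction}
\sum_Q\Big|\Lambda_Q(f,g)-\sum_{A\subset[n]}\Pi^A_Q(f,g)\Big|\lesssim\|\Lambda\|_w\|f\|_2\|g\|_2 .
\end{equation}

\medskip
\emph{Step 3: necessity.} Let $\Lambda\in U_n$. By \eqref{reduction},
\begin{equation}\label{together}
\sum_Q\Big|\sum_{A'\subset[n]}\Pi^{A'}_Q(f,g)\Big|\lesssim\|\Lambda\|_{U_n}\|f\|_2\|g\|_2 .
\end{equation}
We must rule out cancellation among the $2^n$ paraproducts. Fix $[n]=A\sqcup B$. Let $\epsilon^i_I$, for $i\in[n]$ and $I\in\D$, be independent random signs. Put $\epsilon_Q=\prod_{i\in[n]}\epsilon^i_{Q_i}$ and
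$$
f^\epsilon=\sum_R\Big(\prod_{i\in B}\epsilon^i_{R_i}\Big)\ip{f,\psi_R}\psi_R,\qquad
g^\epsilon=\sum_S\Big(\prod_{i\in A}\epsilon^i_{S_i}\Big)\ip{g,\psi_S}\psi_S .
$$
These functions have the same norms as $f$ and $g$, and $\Pi_Q^A(f^\epsilon,g^\epsilon)=\epsilon_Q\Pi_Q^A(f,g)$.

Let $A'\ne A$. Suppose that there is $i\in A'\setminus A$. Then $g^\epsilon$ does not involve the signs $\epsilon^i_I$. In $\Pi_Q^{A'}$, the function $f^\epsilon$ is paired in the variable $i$ with $\varphi_{Q_i}$, which is orthogonal to $\psi_{Q_i}$. So $\Pi_Q^{A'}(f^\epsilon,g^\epsilon)$ does not depend on $\epsilon^i_{Q_i}$. If instead $i\in A\setminus A'$, the same conclusion follows with $f$ and $g$ interchanged. Consequently
$$
\Pi_Q^A(f,g)=\E\Big[\epsilon_Q\sum_{A'}\Pi_Q^{A'}(f^\epsilon,g^\epsilon)\Big].
$$
Now \eqref{together} gives $\sum_Q|\Pi^A_Q(f,g)|\lesssim\|\Lambda\|_{U_n}\|f\|_2\|g\|_2$. This extends to $L^2$ by Fatou's lemma. By Theorem \ref{factor}, $\|\lambda^A\|_{A,B}\lesssim\|\Lambda\|_{U_n}$.

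\medskip
\emph{Step 4: sufficiency.} Suppose that $\lambda^A\in\BMO_{A,B}$ for every partition. By \eqref{reduction} and Theorem \ref{factor}, inequality \eqref{ub} holds with
$$
\gamma\lesssim\|\Lambda\|_w+\max_A\|\lambda^A\|_{A,B}.
$$
In particular $\Lambda$ agrees on finite wavelet sums with a form $\tilde\Lambda$ that is bounded on $L^2$. Given tensor products $f$ and $g$ of $C_c^1$ functions, replace each factor $a$ by $a_N$. The values of $\tilde\Lambda$ converge to $\tilde\Lambda(f,g)$. The values of $\Lambda$ converge to $\Lambda(f,g)$, by Lemma \ref{approx} and the boundedness of $\Lambda$ on $W_*$. Hence $\Lambda=\tilde\Lambda$, and $\Lambda$ is unconditionally bounded. \qed

\section{Extension to $L^p$ spaces}\label{Lp}

We first localize Theorem \ref{factor} by the level set argument that is usual for product paraproducts \cite{CF,MPTT}. Recall the notation \eqref{sq}.

\begin{lemma}\label{local}
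If $\|\lambda\|_{A,B}\le1$, then
$$
\sum_{P,P'}|\lambda_{P\times P'}|\,(\inf_PF_{P'})(\inf_{P'}G_P)\lesssim\int M\sigma_F\,M\sigma_G .
$$
\end{lemma}

\begin{proof}
Consider a rectangle $Q=P\times P'$ whose term is not zero. Let $j$ be the least integer with $|Q\cap\{\sigma_F>2^j\}|\le|Q|/4$, and define $k$ in the same way from $\sigma_G$. Then $Q$ is contained in
$$
\Omega_{jk}=\{M\sigma_F>2^{j-3}\}\cap\{M\sigma_G>2^{k-3}\}.
$$
Fix $j$ and $k$. Let $Z=\Omega_{jk}\cap\{\sigma_F\le2^j\}$ and
$$
\tilde F_{P'}(x_A)=F_{P'}(x_A)\ip{1_Z(x_A,\cdot)}_{P'} .
$$
Then $\|\tilde F\|^2\le\int_Z\sigma_F^2\le4^j|\Omega_{jk}|$. A rectangle with indices $j,k$ satisfies $|Q\cap Z|\ge\frac34|Q|$, and so $\ip{\tilde F_{P'}}_P\ge\frac34\inf_PF_{P'}$. Define $\tilde G$ symmetrically. By Theorem \ref{factor}(d), these rectangles contribute $\lesssim2^{j+k}|\Omega_{jk}|$. Summing in $j$ and $k$ proves the lemma.
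\end{proof}

\begin{theorem}
If $\Lambda\in U_n$ and $1<p<\infty$, then for all finite wavelet sums
$$
\sum_Q|\Lambda_Q(f,g)|\lesssim\|\Lambda\|_{U_n}\|f\|_p\|g\|_{p'} .
$$
In particular, $T$ is bounded on $L^p(\R^n)$.
\end{theorem}

\begin{proof}
Let $\|\Lambda\|_{U_n}=1$ and fix $A,B,C$. By Theorem \ref{main} and \eqref{decay}, we have $\|\lambda(R,S)\|_{A,B}\lesssim\omega(R,S)$, also when $C=\emptyset$. For $R,S\in\D^C$ put
$$
F^R_{P'}=M\ip{f_R,\psi_{P'}},\quad G^S_P=M\ip{g_S,\psi_P},\quad
\alpha_R=M\sigma_{F^R},\quad\beta_S=M\sigma_{G^S}.
$$
Since $|\ip{h,\varphi_P}|\lesssim\inf_PMh$, Lemma \ref{local} gives
$$
\sum_Q|\Lambda_Q^{A,B,C}(f,g)|\lesssim\int_{\R^{A\cup B}}\sum_{R,S}\omega(R,S)\alpha_R\beta_S .
$$
For $k\in\mathbb Z^C$, let $\D_k$ be the family of rectangles with side lengths $2^{-k_i}$. Put $\alpha_k=\sum_{R\in\D_k}\alpha_R\otimes|R|^{-1/2}1_R$, and define $\beta_k$ likewise. Let $M_C$ be the strong maximal operator in the variables of $C$. For $S\in\D_l$, the definition of $\omega$ gives
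$$
\sum_{R\in\D_k}\omega(R,S)\alpha_R\lesssim2^{-\delta\sum_i|k_i-l_i|}\,|S|^{1/2}\inf_SM_C\alpha_k .
$$
By the Cauchy-Schwarz and H\"older inequalities, the integral is at most a constant times
$$
\Big\|\Big(\sum_k(M_C\alpha_k)^2\Big)^{1/2}\Big\|_p\ \Big\|\Big(\sum_l\beta_l^2\Big)^{1/2}\Big\|_{p'} .
$$
The Fefferman-Stein vector-valued maximal inequality removes the maximal operators one at a time. What remains of the first factor is the $L^p$ norm of the wavelet square function of $f$ in the variables $B\cup C$, which is $\lesssim\|f\|_p$. In the same way the second factor is $\lesssim\|g\|_{p'}$.
\end{proof}

\section{Paraproducts}\label{para}

\begin{proof}[Proof of Theorem \ref{factor}]
We show that (a) implies (c), that (c) implies (b) and (d), that (b) implies (c), and that (d) implies (a).

\smallskip
\emph{(a) implies (c).} Integration over level sets gives, for $c\ge0$ and $h\ge0$,
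\begin{equation}\label{carl}
\sum_Pc_P\inf_Ph\le\|c\|_{\Car}\int h .
\end{equation}
By the Cauchy-Schwarz inequality, the sum in (c) is at most
$$
\Big(\sum_{P'}\sum_Pu_{P\times P'}\inf_PF_{P'}^2\Big)^{1/2}\Big(\sum_P\sum_{P'}v_{P\times P'}\inf_{P'}G_P^2\Big)^{1/2},
$$
and by \eqref{carl} this is at most $\gamma\|F\|\|G\|$.

\smallskip
\emph{(c) implies (b) and (d).} Both $|\ip{h,\varphi_P}|$ and $\ip{|h|}_P$ are $\lesssim\inf_PMh$, and $M$ is bounded on $L^2$. For (d), apply (c) to $MF_{P'}$ and $MG_P$. For (b), apply it to $M\ip{f,\psi_{P'}}$ and $M\ip{g,\psi_P}$.

\smallskip
\emph{(b) implies (c).} An argument is needed because $\varphi$ changes sign. For $h\ge0$ in $L^2(\R^A)$, let $\Omega_j$ be the union of the dilated rectangles $P^*$ with $P\subset\{h>2^j\}$. By the strong maximal theorem, $|\Omega_j|\lesssim|\{h>2^j\}|$. With independent random signs $\epsilon_j$, put
$$
h^\epsilon=\sum_{j\in\mathbb Z}\epsilon_j2^j1_{\Omega_j}.
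$$
The sum is dominated by twice its largest term, so $\|h^\epsilon\|_2^2\le4\sum_j4^j|\Omega_j|\lesssim\|h\|_2^2$. If $\inf_Ph>2^j$, then $\ip{1_{\Omega_j},\varphi_P}=1$, and so $\E[\epsilon_j\ip{h^\epsilon,\varphi_P}]=2^j$. Therefore
$$
\E|\ip{h^\epsilon,\varphi_P}|\ge\tfrac12\inf_Ph\qquad\text{for every }P .
$$
Apply (b) to $f=\sum_{P'}F_{P'}^\epsilon\otimes\psi_{P'}$ and $g=\sum_P\psi_P\otimes G_P^{\epsilon'}$, with $\epsilon'$ independent of $\epsilon$. Taking expectations gives (c).

\smallskip
\emph{(d) implies (a).} Let (d) hold with $\gamma>0$. On the Hilbert space of pairs $(F,G)$, define $\mathcal S(F,G)=(F^\sharp,G^\sharp)$ by
$$
F^\sharp_{P'}=\sum_P|\lambda_{P\times P'}|\ip{G_P}_{P'}\frac{1_P}{|P|},\qquad
G^\sharp_P=\sum_{P'}|\lambda_{P\times P'}|\ip{F_{P'}}_P\frac{1_{P'}}{|P'|}.
$$
The operator $\mathcal S$ preserves positivity, and by (d) and duality its norm is at most $\gamma$. Choose a pair $H$ all of whose components are strictly positive functions, and put
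$$
(F,G)=\sum_{m\ge0}(2\gamma)^{-m}\mathcal S^mH .
$$
All components of $F$ and $G$ are strictly positive and square integrable, and almost everywhere
$$
F^\sharp_{P'}\le2\gamma F_{P'},\qquad G^\sharp_P\le2\gamma G_P .
$$
Define
$$
u_{P\times P'}=|\lambda_{P\times P'}|\frac{\ip{G_P}_{P'}}{\ip{F_{P'}}_P},\qquad
v_{P\times P'}=|\lambda_{P\times P'}|\frac{\ip{F_{P'}}_P}{\ip{G_P}_{P'}} .
$$
Then $uv=|\lambda|^2$. By Jensen's inequality, $1/\ip{F_{P'}}_P\le\ip{1/F_{P'}}_P$. Hence, for every $P'$ and every $\Omega\subset\R^A$,
$$
\sum_{P\subset\Omega}u_{P\times P'}\le\sum_{P\subset\Omega}|\lambda_{P\times P'}|\ip{G_P}_{P'}\frac1{|P|}\int_P\frac1{F_{P'}}\le\int_\Omega\frac{F^\sharp_{P'}}{F_{P'}}\le2\gamma|\Omega| .
$$
The estimate for $v$ is symmetric. Thus $\|\lambda\|_{A,B}\le2\gamma$.
\end{proof}

The factorization has a meaning at the level of operators. Let $n=2$, and write $\lambda=\alpha\beta$ with $|\alpha|^2=u$ and $|\beta|^2=v$. Then $\Pi_\lambda^{\{1\}}(f,g)=\ip{Vf,V'g}$, where
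$$
Vf=\sum_{I,J}\alpha_{I\times J}\ip{f,\varphi_I\otimes\psi_J}\psi_{I\times J},\qquad
V'g=\sum_{I,J}\beta_{I\times J}\ip{g,\psi_I\otimes\varphi_J}\psi_{I\times J}.
$$
These are bounded paraproducts of the third type in the classification of \cite{PV}. So every unconditionally bounded mixed paraproduct is the composition of one such operator with the adjoint of another.

Next we show that paraproducts belong to the class of forms under study. A \emph{section} of a sequence $\mu$ on $\D^n$ is its restriction $\mu^{i,I}$ to the rectangles with $Q_i=I$.

\begin{lemma}\label{realize}
Let $[n]=A\sqcup B$, and suppose that
\begin{equation}\label{sections}
\|\mu^{i,I}\|_{A\setminus\{i\},B\setminus\{i\}}\le\gamma|I|^{1/2}\qquad\text{for all }i\text{ and }I .
\end{equation}
Then $\Pi^A_\mu$ converges absolutely on $C_c^1(\R)^{\otimes n}$ and is a weakly bounded Calder\'on-Zygmund form with $\|\Pi^A_\mu\|_w\lesssim\gamma$. Its $A$-symbol is $\mu$, and its other symbols vanish.

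Condition \eqref{sections} holds with $\gamma=\|\mu\|_{A,B}$. It also holds with $\gamma\lesssim\|\Lambda\|_w$ if $|\mu|\le|\lambda^A|$, where $\lambda^A$ is the $A$-symbol of a weakly bounded Calder\'on-Zygmund form $\Lambda$.
\end{lemma}

\begin{proof}
We begin with the last two assertions. Suppose that $i\in A$, the other case being symmetric. Restriction to $Q_i=I$ multiplies the Carleson bound for $u$ by $|I|$, as one sees by taking $\Omega=I\times\Omega'$. It does not increase the bound for $v$. Rescaling $u$ and $v$ gives $\|\mu^{i,I}\|\le|I|^{1/2}\|\mu\|_{A,B}$. Next, by \eqref{fubini}, a section of $\lambda^A$ is a symbol of $\tau_I^\pm\Lambda^i$. This form has norm $\lesssim|I|^{1/2}\|\Lambda\|_w$ in $U_{n-1}$, so Theorem \ref{main} applies to it.

Now consider one variable. Let $x_I\in X$ satisfy $\|x_I\|\le|I|^{1/2}$, and put
$$
L(a,b)=\sum_Ix_I\ip{a,\varphi_I}\ip{b,\psi_I}.
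$$
If $a$ and $b$ are bumps on $J$, the norms of the terms with $|I|=\ell$ add up to $O(\min(\ell/|J|,|J|/\ell))$. In the kernel $\sum_Ix_I\varphi_I(t)\psi_I(x)$, only the lengths $\ell\gtrsim|x-t|$ occur. Each contributes $O(\ell^{-1})$ to the kernel and $O(\ell^{-2})$ to its gradient. Thus $\|L\|_{W(X)}\lesssim1$.

Clearly $\tau_I^+L=x_I$. Also $\tau_J^-L=0$, by dominated convergence. Indeed, in $L(\psi_J,\chi(\cdot/r))$ every term tends to zero, only lengths $\ell>|J|$ occur, and each length contributes $O(|J|^{3/2}/\ell)$.

We conclude by induction on $n$. For $i\in A$, the map $(\Pi_\mu^A)^i$ has the form of $L$, with $x_I$ the $(n-1)$-parameter paraproduct with symbol $\mu^{i,I}$. For $i\in B$ it has the transposed form. By the induction hypothesis and Theorem \ref{main}, $\|x_I\|_{U_{n-1}}\lesssim\gamma|I|^{1/2}$. Theorem \ref{factor}(b), applied to the sections, shows that the whole series converges absolutely, so it may be summed in any order. The symbols are computed from \eqref{fubini}.
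\end{proof}

\begin{proposition}\label{indep}
Up to equivalence of norms, the space $U_n$ does not depend on the wavelet.
\end{proposition}

\begin{proof}
By induction, the class of weakly bounded Calder\'on-Zygmund forms does not depend on it. Let $\tilde\psi$ be a second wavelet and put $a_{JI}=\ip{\tilde\psi_J,\psi_I}$. This number vanishes unless the shorter interval lies in a fixed dilate of the longer one, and
$$
|a_{JI}|\lesssim\big(\min(|I|,|J|)/\max(|I|,|J|)\big)^{3/2}.
$$
By Lemma \ref{approx}, $\tilde\tau_J^\pm=\sum_Ia_{JI}\tau_I^\pm$. In view of Theorem \ref{main}, it is enough to show that the matrix $(a_{JI})$, acting in one variable $i$, is bounded on $\BMO_{A,B}$. We may assume that $i\in A$.

Suppressing the other indices, the Cauchy-Schwarz inequality gives $|\sum_Ia_{JI}\lambda_I|^2\le\tilde u_J\tilde v_J$, where
$$
\tilde u_J=\sum_I|a_{JI}|\Big(\frac{|J|}{|I|}\Big)^{1/2}u_I,\qquad
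\tilde v_J=\sum_I|a_{JI}|\Big(\frac{|I|}{|J|}\Big)^{1/2}v_I .
$$
The coefficients in $\tilde v_J$ have a bounded sum, so $\tilde v$ satisfies its Carleson condition. For $\tilde u$, we claim that if $\Omega\subset\R^A$ and $P\in\D^{A\setminus\{i\}}$, then
$$
\sum_{J:\,J\times P\subset\Omega}|a_{JI}|\Big(\frac{|J|}{|I|}\Big)^{1/2}\lesssim\inf_{I\times P}(M1_\Omega)^2 .
$$
The terms with $|J|\le|I|$ are $\lesssim(|J|/|I|)^2$. Grouped under the maximal such $J$, they add up to $\lesssim(|\bigcup J|/|I|)^2$, which is bounded by the right side. The terms with $|J|>|I|$ are $\lesssim|I|/|J|$ and add up to $O(1)$. They occur only if $M1_\Omega\gtrsim1$ on $I\times P$. This proves the claim. By \eqref{carl} and the strong maximal theorem, $\tilde u$ satisfies its Carleson condition.
\end{proof}

\section{Appendix}

Martikainen and Orponen \cite{MO} suggest testing conditions of Sawyer type as a route to unconditional boundedness. The natural tests in Theorem \ref{factor}(d) are the sequences that come from tensor products,
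\begin{equation}\label{tests}
F_J=a_J\,h,\qquad G_I=c_I\,h',
\end{equation}
with scalars $a_J,c_I\ge0$ and functions $h,h'\ge0$. Taking indicators of intervals for $h$ and $h'$, these tests control the normalized operator norm of the matrix $(|\lambda_{I\times J}|)$ on every rectangle. We show that they do not suffice. The construction is a positive variant of the counterexample of Nazarov, Treil and Volberg \cite{NTV} to the operator-valued Carleson embedding theorem.

\begin{proposition}
Let $A=\{1\}$ and $B=\{2\}$. For every $N\ge2$ there is a finitely supported sequence $\lambda\ge0$ that satisfies Theorem \ref{factor}(d) with an absolute constant for all sequences \eqref{tests}, while $\|\lambda\|_{A,B}\gtrsim\log N$.
\end{proposition}

\begin{proof}
Let $H_j=\sum_{k=1}^j1/k$, and let $q\ge H_N^2$ be a power of two. Let $d_k(x)$ be the $k$-th digit of $x\in[0,1)$ in base $q$. Label the unit vectors of $\R^{Nq}$ as $e_{k,d}$, with $1\le k\le N$ and $0\le d<q$. For a $q$-adic interval $I\subset[0,1)$ of length $q^{-j}$, $1\le j\le N$, put
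$$
\beta_I=|I|^{1/2}\sum_{k\le j}\frac{e_{k,d_k(I)}}{j-k+1},
$$
and put $\beta_I=0$ for all other $I$. Enumerate the coordinates of $\R^{Nq}$ by $l=1,\dots,Nq$. Define $\lambda_{I\times J}=\beta_{I,l}|J|^{1/2}$ if $J\subset[0,1)$ and $|J|=2^{-l}$, and $\lambda_{I\times J}=0$ otherwise.

For the lower bound, let $f=N^{-1/2}\sum_ke_{k,d_k(\cdot)}1_{[0,1)}$. Take $F_J=|J|^{1/2}f_l$ for $J$ as above, so that $\|F\|=1$, and take $G_I=c_I1_{[0,1)}$. The sum in (d) equals $\sum_Ic_I\,\beta_I\cdot\ip{f}_I$, and $\beta_I\cdot\ip f_I=|I|^{1/2}N^{-1/2}H_j$. Its supremum over unit vectors $c$ is
$$
\Big(\frac1N\sum_{j\le N}H_j^2\Big)^{1/2}\gtrsim\log N .
$$

For the sequences \eqref{tests}, the sum in (d) equals $\sum_Ic_I\ip h_I\,\beta_I\cdot\xi$, where
$$
\xi_l=\sum_{J\subset[0,1),\ |J|=2^{-l}}a_J|J|^{1/2}\ip{h'}_J,\qquad|\xi|\le\|a\|_{\ell^2}\|h'\|_2 .
$$
By the scalar Carleson embedding theorem, it remains to bound the Carleson constant of $(\beta_I\cdot\xi)^2$ when $|\xi|=1$. It is enough to test $q$-adic intervals $I_0\subset[0,1)$. Let $|I_0|=q^{-m}$, and write $z_k(x)=\xi\cdot e_{k,d_k(x)}$. Then
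$$
\frac1{|I_0|}\sum_{I\subset I_0}(\beta_I\cdot\xi)^2=\Big\langle\sum_{j=m}^N\Big(\sum_{k\le j}\frac{z_k}{j-k+1}\Big)^2\Big\rangle_{I_0}.
$$
By Hilbert's inequality, the indices $k\le m$ alone give at most $\pi^2$. By Young's inequality, the indices $k>m$ alone give at most
$$
H_N^2\sum_{k>m}\ip{z_k^2}_{I_0}\le H_N^2/q\le1 .
$$
Hence the Carleson constant is at most $(\pi+1)^2$.
\end{proof}

\end{document}
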